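# The capacity region of the Gaussian X channel for all gains, to within a Diophantine gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the four-dimensional generalized degrees of freedom (GDoF) region of the real two-user Gaussian X channel for arbitrary link exponents. This follows from a finite-SNR theorem with no outage set: for every channel matrix, the capacity region is within $O(1+\Lambda)$ bits of an explicit polytope, where $\Lambda$ measures rational approximation of the cross ratio of the gains. For links of comparable strength, we also determine the true sum-capacity gap up to universal constants. In particular, a fixed fully connected channel has sum capacity $\frac23\log P+O(1)$ if and only if its cross ratio is neither rational nor a Liouville number.

## 1. Model and previous work

The channel is
$$Y_i=h_{i1}X_1+h_{i2}X_2+Z_i,\qquad i=1,2.$$
The gains are real, constant and known to all nodes. Inputs have average power at most one, and the noise is standard Gaussian. Transmitter $j$ has an independent message $W_{ij}$ of rate $R_{ij}$ for receiver $i$. Let $\mathcal C$ be the capacity region and $C_\Sigma$ the sum capacity. Logarithms have base 2, and $K$ denotes a universal constant that may change from line to line.

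Huang, Cadambe and Jafar [1] found the sum GDoF of the symmetric family $h_{11}=h_{22}=\rho^{1/2}$, $h_{12}=h_{21}=\rho^{\alpha/2}$. They asked for the asymmetric case, whether it needs new outer bounds, and whether a constant-gap approximation holds.

To my knowledge, the strongest subsequent result is due to Niesen and Maddah-Ali [4]. When the direct links are stronger than the cross links, they determine the **sum** capacity to within $O(1+\log(1/\delta))$ bits, **outside an SNR-dependent outage set** of measure $\delta$.

The value $4/3$ for the degrees of freedom is known for varying channels [2] and for almost all constant channels [3]. Sum-capacity approximations are also known in regimes where treating interference as noise [5] or multiple-access transmission [6] suffices. Losses at rational gains were established for interference channels in [7, 8].

The results below cover the whole rate region, every ordering of the link strengths, and every value of the gains. They include a converse for the gap itself.

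## 2. Results

Write $i'=3-i$ and $j'=3-j$, and put
$$n_{ij}=\log^+|h_{ij}|,\quad N=\max_{i,j}n_{ij},\quad M_i=\max_j n_{ij},\quad m_i=\min_j n_{ij},$$
$$\delta_{ij}=(n_{ij}-n_{i'j})^+,\quad E_{ij}=\max(n_{ij'},\delta_{ij}),\quad D=\max(n_{11}+n_{22},\,n_{12}+n_{21}).$$
For a rate vector $R$, put $R_i=R_{i1}+R_{i2}$, $T_j=R_{1j}+R_{2j}$ and $S=R_1+R_2$.

Call transmitter $j$ *weak* if $n_{ij}\le n_{ij'}$ for both $i$, and *strictly weak* if both inequalities are strict. Call receiver $i$ *weak* if $n_{ij}\le n_{i'j}$ for both $j$. Let $\mathcal P(n)$ be the set of $R\ge0$ satisfying, for all $i,j$,

$$\begin{array}{lll}
\text{(P1)}&R_{ij}\le n_{ij},\quad R_i\le M_i,\quad T_j\le\max(n_{1j},n_{2j}),\\
\text{(P2)}&R_i+R_{i'j}\le M_i+\delta_{i'j},\\
\text{(P3)}&S\le E_{ij}+E_{i'j'},\\
\text{(P4)}&S+R_{ij}\le M_i+\delta_{ij}+E_{i'j'},\\
\text{(P5)}&S+T_j\le D+|n_{1j}-n_{2j}|&\text{if transmitter $j$ is weak},\\
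\text{(P6)}&S+R_i\le D+|n_{i1}-n_{i2}|&\text{if receiver $i$ is weak},\\
\text{(P7)}&2S+R_{ij}\le 2D-n_{ij}&\text{if both are weak}.
\end{array}$$

Bounds (P1)–(P4) are known up to additive constants [1, 4] and build on [9]. I have not found (P5)–(P7) in the literature.

If all gains are nonzero, the *cross ratio* $r$ is whichever of $(h_{12}h_{21}/h_{11}h_{22})^{\pm1}$ lies in $[-1,1]$. For a **nonzero** reduced fraction $b/q$ with $q\ge1$, let $\kappa=\log^+(1/|qr-b|)\in[0,\infty]$. Define
$$\Lambda(r,N)=\sup_{b/q}\frac{\min(\kappa,N)}{\log 2q},\qquad 
\Gamma(r,N)=\sup_{b/q}\frac{\big(\min(\kappa,N)-\frac23N\big)^+}{\log 2q}.$$
Set $\Lambda=\Lambda(r,N)$ if all $|h_{ij}|>1$, and $\Lambda=0$ otherwise. Operations on rate vectors are coordinatewise.

**Theorem 1.** For every real channel matrix:

1. If $R\in\mathcal C$, then $(R-K)^+\in\mathcal P(n)$.
2. If $R\in\mathcal P(n)$, then $(R-110-37\Lambda)^+\in\mathcal C$.

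**Corollary 2 (the GDoF region).** Let $h_{ij}=\rho^{\alpha_{ij}/2}$ with arbitrary $\alpha_{ij}\ge0$, and let $\Delta=|\alpha_{11}+\alpha_{22}-\alpha_{12}-\alpha_{21}|$. As $\rho\to\infty$, the region $\mathcal C/(\frac12\log\rho)$ converges in Hausdorff distance to
$$\mathcal D=\begin{cases}\mathcal P(\alpha),&\Delta>0,\\ \mathcal P(\alpha)\cap\{S\le\max\alpha_{ij}\},&\Delta=0.\end{cases}$$
Moreover, for every $\rho\ge1$, the distance between $\mathcal C$ and $(\frac12\log\rho)\mathcal D$ is at most $K(1+\max\alpha_{ij}/\Delta)$ in the first case and $K$ in the second.

The GDoF theorem of [1] concerns the maximum of $S$ over $\mathcal D$ for symmetric exponents.

The new bounds matter even for the sum rate. Take $(\alpha_{11},\alpha_{12},\alpha_{21},\alpha_{22})=(19,12,12,6)$. The point $(14,\frac52,\frac52,\frac52)$, with sum $21.5$, satisfies (P1)–(P4). However, (P7) and (P2) give $2S+R_{22}\le44$ and $S-R_{22}\le19$. The sum GDoF is $21$, attained at $(15,2,2,2)$.

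**Theorem 3 (the true gap).** Suppose all $|h_{ij}|\ge1$. Put $\beta=N-\min n_{ij}$ and $\Gamma=\Gamma(r,N)$. Then
$$\frac{\Gamma}{31}-K(1+\beta)\ \le\ \frac43N-C_\Sigma\ \le\ K(1+\beta+\Gamma).$$

**Corollary 4.** Fix a matrix with nonzero entries, multiply it by $\sqrt P$, and let $P\to\infty$.

1. $C_\Sigma=\frac23\log P+O(1)$ if and only if $r$ is irrational and not Liouville.
2. For every irrational $r$, $C_\Sigma/(\frac12\log P)\to\frac43$.
3. If $r=b/q$ in lowest terms, every limit point of this ratio lies between $\frac43-\frac K{\log2q}$ and $\frac43-\frac1{93\log 2q}$.

The constants are not optimized, and the exact degrees of freedom at general rational $r$ are not determined here.

## 3. The outer bound

Consider a sequence of reliable codes with blocklength $\nu\to\infty$. Divide all entropies by $\nu$, and write $A\lesssim A'$ for $A\le A'+K+o(1)$.

If an integer vector $V$ can be estimated from $G$ with mean square error at most $e^2$ per coordinate, then
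$$H(V|G)\le\tfrac12\log\!\big(2\pi\mathrm e\,(e^2+\tfrac1{12})\big)\le\log^+e+3.\tag{1}$$
To see this, add independent uniform noise on a unit cube to $V$ and apply the Gaussian maximum-entropy bound.

Define
$$V_{ij}=\lfloor h_{ij}X_j\rfloor,\quad V_i=V_{i1}+V_{i2},\quad W_i=(W_{i1},W_{i2}),$$
$$J_i=H(V_i|W_i),\qquad\lambda_{ij}=H(V_{i'j}|W_{i'j}).$$
We have $I(W_i;Y_i|V_i)\le h(Y_i-V_i)-h(Z_i)\le\frac12\log5$. Fano's inequality therefore gives $H(W_i|V_i)\lesssim0$.

Since $H(V_i)\lesssim M_i$, and conditioning on $X_{j'}$ cannot increase entropy,
$$R_i+J_i\lesssim M_i,\qquad J_i\ge\lambda_{i'j}.\tag{2}$$

From $V_{i'j}$ one can estimate $X_j$ with root mean square error at most $2^{-n_{i'j}}$; if $n_{i'j}=0$, use the estimate zero. Giving the receiver the other three messages yields
$$R_{ij}\lesssim H(V_{ij}|W_{i'j})\le\lambda_{ij}+H(V_{ij}|V_{i'j})\lesssim\lambda_{ij}+\delta_{ij}.\tag{3}$$

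Let $G_j$ be a function of $X_j$, and let $G=(G_1,G_2)$. Expand $I(W_i;G,V_i)$, using independence of the transmitters and $I(W_{ij};G_j)\le H(G_j|W_{i'j})$. This gives
$$R_i\lesssim\sum_jH(G_j|W_{i'j})+H(V_i|G)-H(V_i|G,W_i).\tag{4}$$
If $G_j$ is constant, the last entropy is at least $\lambda_{i'j}$, by conditioning on $X_{j'}$.

First take $G=(V_{i'1},V_{i'2})$. Then take $G_j=V_{i'j}$ with $G_{j'}$ constant. Using (1), we obtain
$$R_i\lesssim\lambda_{i1}+\lambda_{i2}+\max_j\delta_{ij},\tag{5}$$
$$R_i+\lambda_{i'j'}\lesssim\lambda_{ij}+E_{ij}.\tag{6}$$

The additional inequality we need is
$$S+\lambda_{1j}+\lambda_{2j}\lesssim D\qquad\text{if transmitter $j$ is weak.}\tag{7}$$
Relabel so that $j=2$ and $0\le\tau:=n_{21}-n_{22}\le n_{11}-n_{12}$. Then $D=n_{11}+n_{22}$. Let $G_1=\lfloor2^\tau X_1\rfloor$, and let $G_2$ be constant.

By (1), $H(G_1|V_2)\lesssim0$. This is immediate if $\tau=0$. Otherwise $V_2/h_{21}$ estimates $X_1$ with root mean square error at most $3\cdot2^{-\tau}$. Consequently
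$$J_2\gtrsim H(G_1,V_2|W_2)\ge H(G_1|W_{21})+\lambda_{12}.$$
Now (2) and (4) give
$$R_2+H(G_1|W_{21})+\lambda_{12}\lesssim n_{21},\qquad R_1+\lambda_{22}\lesssim H(G_1|W_{21})+n_{11}-\tau.$$
Their sum is (7).

The bounds now follow up to $K$. The inequalities (P1) are the usual cut-set bounds. For the others, add the following inequalities, where subscripts specify the indices.

| Bound | Inequalities added |
|---|---|
| (P2) | $(2)_{ij}$, $(3)_{i'j}$ |
| (P3) | $(6)_{ij}$, $(6)_{i'j'}$ |
| (P4) | $(2)_{ij'}$, $(3)_{ij}$, $(6)_{i'j'}$ |
| (P5) | $(7)$, $(3)_{1j}$, $(3)_{2j}$ |
| (P6) | $(2)_{i1}$, $(2)_{i2}$, $(5)_{i'}$ |
| (P7) | $(7)$, $(2)_{ij'}$, $(3)_{ij}$, $(5)_{i'}$ |

The last two rows use that a weak receiver $i$ has $\delta_{ij}=0$ and $\max_j\delta_{i'j}=D-M_i-m_i$. All inequalities have nonnegative integer coefficients and nonnegative right sides, so $(R-K)^+\in\mathcal P(n)$. This proves Theorem 1(1). ∎

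## 4. Splitting the rates

From now on, label the transmitters so that $D=n_{11}+n_{22}$, and put $D'=n_{12}+n_{21}$. Define $w_{ij}=(m_{i'}+n_{ij}-n_{i'j})^+$. Then
$$\delta_{ij}\le w_{ij}\le n_{ij},\qquad\delta_{ii'}\le\delta_{ii},$$
$$w_{ii'}=(D'-M_{i'})^+\le m_i\le w_{ii}=D-M_{i'}.$$

We add an aligned part to the private/common splitting of Han and Kobayashi [10]. A *split* is a decomposition
$$R_{ij}=p_{ij}+c_{ij}+a_i$$
into nonnegative terms. It places the following *loads* at receiver $i$:

- for each $j$: $p_{ij}$ at level $\delta_{ij}$, a copy of $a_i$ at level $w_{ij}$, and $c_{1j}+c_{2j}$ at level $n_{ij}$;
- one copy of $a_{i'}$ at level $m_i$.

The split is *admissible* if, at each receiver and for every $s\ge0$, the loads at levels at most $s$ sum to at most $s$.

**Lemma 5.** Every $R\in\mathcal P(n)$ has an admissible split.

*Proof.* Given the $p_{ij}$, set
$$a_i=(S-M_{i'}-p_{i1}-p_{i2})^+,\qquad c_{ij}=R_{ij}-p_{ij}-a_i.$$
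We first show that the following conditions suffice:

$$\begin{array}{lll}
\text{(C1)}&0\le p_{ij}\le\min(R_{ij},\delta_{ij}),\quad p_{i1}+p_{i2}\le\delta_{ii},\\
\text{(C2)}&p_{ij}\ge S-R_{ij'}-M_{i'},\\
\text{(C3)}&p_{ii'}+a_i\le w_{ii'},\\
\text{(C4)}&p_{i'k}\ge T_k-n_{ik}&\text{if }n_{ik}<n_{ik'},\\
\text{(C5)}&p_{ik'}-p_{i'k}\le E_{ik'}-T_k&\text{if }n_{ik}<n_{ik'},\\
\text{(C6)}&p_{1k}+p_{2k}\ge S+T_k-D&\text{if transmitter $k$ is strictly weak}.
\end{array}$$

Conditions (C1) and (C2) give $c_{ij}\ge0$. Also, (P3) implies
$$S-M_{i'}\le\max(\delta_{ii},w_{ii'}).\tag{8}$$
Indeed, if $E_{ii}=\delta_{ii}$, use $E_{i'i'}\le M_{i'}$. Otherwise (P3) reads $S\le\max(D',n_{i'i'})$.

Consider the three ranges of $s$ at receiver $i$.

- **$s<m_i$.** Only $p_{ii'}$, $p_{ii}$ and one copy of $a_i$ can occur, and $p_{ii'}$ has the lowest level. Conditions (C1), (C3) and (8) cover all possibilities.
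- **$m_i\le s<M_i$.** Let $n_{ik}=m_i$. Loads totalling $T_k-p_{i'k}$ always occur, and (C4) covers them. If $p_{ik'}$ also occurs, use (C5). The second copy of $a_i$ can occur only if $w_{ik'}<n_{ik'}$, which makes transmitter $k$ strictly weak. In that case $s\ge D-M_{i'}$. If $a_i>0$, the total is then $S+T_k-p_{1k}-p_{2k}-M_{i'}$, and (C6) applies.
- **$s\ge M_i$.** The total is $S-p_{i'1}-p_{i'2}-a_{i'}\le M_i$.

It remains to choose the $p_{ij}$. Up to exchanging both transmitters and both receivers, there are two cases.

**Case A: $n_{11}>n_{21}$ and $n_{22}>n_{12}$.** Take $p_{12}=p_{21}=0$. The conditions involving only these two variables follow from (P1) and (P2). Put
$$u_i=\min(R_{ii},\delta_{ii}),\qquad g_i=E_{ii}-T_{i'},\qquad p_{ii}=\min(u_i,u_{i'}+g_i).$$
By (P3), $g_1+g_2\ge0$. Hence $p_{ii}-p_{i'i'}\le g_i$, which is (C5).

By symmetry, it remains to check the lower bounds on
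$$p_{11}=\min\{R_{11},\ \delta_{11},\ E_{11}-R_{12},\ E_{11}+\delta_{22}-T_2\}.$$
By (P1) and the definition of $E_{11}$, the last three entries are at least $E_{11}-n_{12}\ge0$.

Condition (C3) asks for $p_{11}\ge S-\max(D',M_2)=S-n_{12}-E_{22}$. This quantity is at most $R_{11}$ by (P2), and at most $E_{11}-n_{12}$ by (P3).

The table verifies (C2) and (C4).

| Lower bound | $\le R_{11}$ | $\le\delta_{11}$ | $\le E_{11}-R_{12}$ | $\le E_{11}+\delta_{22}-T_2$ |
|---|---|---|---|---|
| $S-R_{12}-M_2$ | (P1) | (P2) | (P3), $E_{22}\le M_2$ | (P4) for $R_{22}$ |
| $T_1-n_{21}$ | (P1) | (P1) | (P2), $M_1\le n_{21}+E_{11}$ | (P3), $E_{22}\le n_{21}+\delta_{22}$ |

Condition (C6) with $k=1$ arises only when $n_{21}<n_{11}<n_{12}<n_{22}$. Then $E_{11}=M_1$, so (P1) and (P2) give $p_{11}=\min(R_{11},\delta_{11})$. Bound (P4) reads $S+R_{21}\le D$, and (P5) reads $S+T_1\le D+\delta_{11}$. Together they give (C6).

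**Case B: receiver 2 is weak.** Take $p_{21}=p_{22}=0$. Condition (C2) for $i=2$ follows from (P2), (C3) for $i=2$ from (8), and (C4) for $i=1$ from (P1).

Choose $k$ with $n_{2k}=m_2$, and set
$$p_{1k}=\max\{0,\ S-R_{1k'}-M_2,\ T_k-m_2,\ [S+T_k-D]\},$$
$$p_{1k'}=\max\{0,\ S-R_{1k}-M_2\}.$$
The bracketed term is included only if transmitter $k$ is strictly weak. These choices give the rest of (C2), (C4) and (C6), as well as (C5) for $i=2$. By (P4),
$$S+R_{2k}\le M_2+E_{1k'}=\max(n_{2k'}+n_{1k},\,n_{1k'})\le D.\tag{9}$$

For (C1), $p_{1j}\le R_{1j}$ follows from (P1) and (9). The bound $p_{1j}\le\delta_{1j}$ follows from (P1), (P2) and (P5). We also need
$$p_{11}+p_{12}\le\delta_{11}=D-M_2-m_2.$$
This is clear if either term is zero. Otherwise the three nonzero choices for $p_{1k}$ turn it into (P6), (9) and (P7), respectively.

For (C3) with $i=1$, we have $a_1\le R_{1k}-p_{1k}\le m_2$. Thus $p_{12}+a_1\le\delta_{12}+m_2=w_{12}$.

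Finally, consider (C5) with $i=1$. Bounds (P1) and (9) always give
$$p_{1k'}\le E_{1k'}-T_k.\tag{10}$$
If $n_{1k'}<n_{1k}$, we need $p_{1k}\le E_{1k}-T_{k'}$ instead. The bracketed term is then absent. The other three terms satisfy this inequality by (P1), by (P4) for $R_{2k'}$, and by (P3) with $E_{2k'}=m_2$, respectively. ∎

## 5. Coding by independently dilated blocks

Niesen and Maddah-Ali [4] bound minimum distances by averaging over channel gains, which produces an outage set. We average over parameters of the code instead, in the spirit of Kaufman's projection argument [11]. Only the cross ratio is unaffected by this averaging. We handle it by cutting aligned streams into short blocks.

**Lemma 6.** Let $F\subset\mathbb R\setminus\{0\}$ be finite, with $F\cup\{0\}$ $\sigma$-separated. If $t$ is uniform on $[1,2]$, then for every real $y$,
$$\Pr(|tf-y|<1\text{ for some }f\in F)\le4/\sigma.$$

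*Proof.* At a point $z$, the densities of the variables $tf$ sum to $\sum_{f:\,z/f\in[1,2]}1/|f|$. If this sum is nonempty, let $f_0\ge\sigma$ be the least modulus occurring. All its $f$ have the same sign and modulus in $[f_0,2f_0]$. The sum is therefore at most $(1+f_0/\sigma)/f_0\le2/\sigma$. Integrate over $(y-1,y+1)$. ∎

We now prove Theorem 1(2). Take an admissible split and put $\gamma=34+12\Lambda$. Discard every part of rate at most $\gamma$. Give each remaining part, of rate $u$, the size $L=\lfloor2^{u-\gamma}\rfloor$.

Positive loads have positive levels. Hence $|h_{ij}|=2^{n_{ij}}$ on every link over which a signal is decoded below. If an aligned part remains, all $n_{ij}$ are positive.

### Blocks

Each private or common part forms one block of size $L$.

For an aligned part, Dirichlet's theorem gives coprime integers $b,q$ with
$$1\le q\le4L,\qquad |qr-b|\le\frac1{4L}.\tag{11}$$
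If $b\ne0$, then $\log L\le\min(\kappa,N)\le\Lambda\log2q$. Proceed as follows.

- If $b=0$, use one block of size $L$. Here $|r|L\le\frac14$.
- If $b\neq0$ and $q=1$, discard the part. Here $\log L\le\Lambda$.
- If $q\ge2$, *cut $L$ in base $q$*: use $k=\lfloor\log L/\log q\rfloor\le2\Lambda$ blocks of size $q$ and one of size $\lfloor L/q^k\rfloor$. The product of the sizes lies in $[L/2,L]$. The largest size $L_*$ is at least $q/4$.

The total number $B$ of blocks is at most $8+4\Lambda$, so $\gamma\ge3B+10$. If $B=0$, the asserted rates are zero. Otherwise put $\theta=1/(2B)$.

Give each block an independent dilation $t$, uniform on $[1,2]$. In a block of size $L'$, each participating transmitter $j$ chooses an independent uniform integer $x\in\{0,\dots,L'-1\}$. For a block intended for receiver $i$, it sends $\theta tx/L'$ multiplied by
$$1\ \ \text{(common)},\qquad 2^{-n_{i'j}}\ \ \text{(private)},\qquad 2^{m_{i'}}/h_{i'j}\ \ \text{(aligned)}.$$
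Both transmitters participate in an aligned block. The sum of all signals at a transmitter has modulus at most one. So does the total unintended private signal at a receiver, which we treat as noise.

### Received symbols

Each common block, intended private block or interfering aligned block arrives as $\pm\theta t2^\ell x/L'$, where $\ell$ is its level in Section 4. For an interfering aligned block, $x$ is the sum of the two integers. We call $x$ a scalar symbol of size $L'$ and level $\ell$.

An intended aligned block arrives at receiver $i$ as
$$\pm\theta t2^{w_{ii}}(x+ry)/L'.$$
If $b=0$, regard $x$ and $y$ as scalar symbols of size $L'$, at levels $w_{ii}$ and $w_{ii'}<w_{ii}$. Otherwise regard $(x,y)$ as one pair symbol of size $L'^2$ and level $w_{ii}$.

A receiver has at most $B+1$ symbols. The number of possible differences of a symbol is at most four times its size. For each occupied level $\ell$, admissibility gives
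$$\prod_{\text{symbols of level}\le\ell}\text{size}\ \le\ 2^{\ell-\gamma}.\tag{12}$$

For a difference $(x,y)$ of a pair symbol, put $z=qx+by$. By (11), $|q(x+ry)-z|\le\frac14$. Also $z$ determines $y$ modulo $q$. Therefore:

> **(S)** Among differences with $z\ne0$ and a fixed value of $\lfloor y/q\rfloor$, the numbers $x+ry$, together with $0$, are $1/(2q)$-separated. The differences with $z=0$ are integer multiples of $(-b,q)$.

For a block of size at most $q$, every nonzero difference has $z\neq0$, and $\lfloor y/q\rfloor\in\{-1,0\}$.

### Minimum distance

Call a nonzero vector of symbol differences a *collision* if its received value has modulus less than one.

At each receiver, order the symbols by level. Keep the pair symbols consecutive, with a largest one last. Classify difference vectors by their last nonzero symbol, of level $\ell$. Fix the earlier differences and the dilations of all other blocks, and apply Lemma 6.

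*A scalar symbol of size $L'$.* By (12), there are at most $4^B2^{\ell-\gamma}/L'$ choices of earlier differences. The separation is at least $\theta2^\ell/(2L')$. This includes the symbol $x$ when $b=0$, since then $|ry|\le\frac14$.

*A pair symbol.* The earlier symbols exclude a largest pair symbol, so there are at most $4^B2^{\ell-\gamma}/L_*^2$ choices. By (S), each choice requires two applications of Lemma 6, with separation at least
$$\theta2^\ell/(2qL_*)\ge\theta2^\ell/(8L_*^2).$$

In either case, the class contains a collision with probability at most
$$64\cdot4^B2^{-\gamma}/\theta.\tag{13}$$
The sum over both receivers is at most
$$2^8B(B+1)4^B2^{-\gamma}\le2^{3B+9-\gamma}<1.$$
Fix dilations with no collision.

### Rates

At each receiver, the integer part of the noiseless superposition now determines all its symbols. The output estimates that integer part with mean square error at most $5$. By (1), the symbols have conditional entropy at most $4$ given the output.

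Let $U_{ij}$ be the tuple of integers belonging to $W_{ij}$, and use independent i.i.d. random codebooks for the four tuples. Averaged over the interfering codebooks, receiver $i$ sees a memoryless multiple-access channel with $H(U_{i1},U_{i2}|Y_i)\le4$. The multiple-access random coding theorem therefore achieves the rates $(H(U_{ij})-4)^+$ at both receivers simultaneously.

A private or common part loses at most $\gamma+1$ bits, and an aligned part loses at most $\gamma+2+\Lambda$. The total loss per message is at most $3\gamma+8+\Lambda=110+37\Lambda$. This proves Theorem 1. ∎

### Proof of Corollary 2

By homogeneity, $\mathcal P(n)=(\frac12\log\rho)\mathcal P(\alpha)$. We may assume $\rho>1$.

Suppose $\Delta>0$, so that $r=\rho^{-\Delta/2}$. A nonzero fraction with $\kappa>1$ must have $2q>1/r$. Hence $\Lambda\le\max(1,\max\alpha_{ij}/\Delta)$, and Theorem 1 applies.

Suppose $\Delta=0$. The matrix has rank one, so the stronger receiver can decode all messages and $S\le N+1$.

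For achievability, take $R\in\mathcal P(n)$ with $S\le N$. We may assume Case B of Lemma 5, with $\delta_{11}=\delta_{12}=N-M_2$ and transmitter $k$ weak. Then $a_2=0$. If $a_1>0$, increase the private rates until their sum is $S-M_2$, subject to
$$p_{1k}\le R_{1k},\qquad p_{1k'}\le\min(R_{1k'},E_{1k'}-T_k).$$
These caps hold initially by (C1) and (10). They sum to at least $S-M_2$ by (P1) and (9). Since $S-M_2\le\delta_{11}=\delta_{12}$, conditions (C1)–(C6) remain valid. Now $a_1=a_2=0$, so the construction works with $\Lambda$ replaced by zero. ∎

## 6. Proof of Theorem 3

### Converse

We need an entropy bound for sums of dilates. Bounds of this kind were used for rational interference channels by Wu, Shamai and Verdú [8], following the sumset approach of [7]. We include a proof.

**Lemma 7.** Let $U,V$ be independent, finitely supported random vectors in $\mathbb Z^\nu$. Put $d=2H(U+V)-H(U)-H(V)\ge0$. For integers $0<|b|\le q$,
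$$H(qU+bV)\le H(U+V)+10\,d\log2q.$$

*Proof.* Let $\operatorname{dist}(X,Y)=H(X-Y)-\frac12H(X)-\frac12H(Y)$, evaluated on independent copies. This is the entropic Ruzsa distance. It satisfies the triangle inequality and $\operatorname{dist}(X,-Y)\le3\operatorname{dist}(X,Y)$ [12]. It is unchanged when both arguments are multiplied by the same nonzero integer. Thus
$$\operatorname{dist}(U,-V)=d/2,\qquad \operatorname{dist}(V,V)\le d,\qquad \operatorname{dist}(V,-V)\le3d.$$

For $k\ge1$, put $f(k)=\operatorname{dist}(V,kV)$. The triangle inequality gives $f(2k)\le f(k)+f(2)$.

Let $V',V''$ be further independent copies of $V$, and let $A=V'-(k+1)V$. Submodularity gives
$$H(A)+H(A,V,V'')\le H(A,V)+H(A,V-V'').$$
Since $H(A,V,V'')=3H(V)$ and $H(A,V)=2H(V)$, it follows that
$$H(A)\le H(V'-kV-V'')+f(1)\le H(V'-kV)+2f(1).$$
The last step is the data-processing inequality $I(V'';V'-kV-V'')\le I(V'';V'-V'')$.

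Hence $f(k+1)\le f(k)+2d$ and $f(2)\le3d$. Binary expansion gives $f(k)\le d(1+5\log k)$. Finally,
$$\operatorname{dist}(qU,-bV)\le d/2+f(q)+f(|b|)+3d\le d/2+10d\log2q,$$
which is the claim. ∎

Use the notation of Section 3, with $U=V_{21}$ and $V=V_{22}$. These are independent given $W_2$, and the conditional average of $d$ is
$$\bar d=2J_2-\lambda_{11}-\lambda_{12}.$$
Inequalities (2) and (3) give $\bar d\lesssim2N+2\beta-2R_2-R_1$. They also give $2R_1+R_2\lesssim2N+2\beta$. Therefore
$$0\le\bar d\lesssim4N+4\beta-3S.\tag{14}$$
This proves the converse if $\Gamma=0$.

Otherwise take any fraction with $\kappa>2N/3$. It has $0<|b|\le q$. Put $g=h_{11}/h_{21}$, so that $|g|\le2^\beta$. Up to a coordinatewise error $O(2^\beta)$, the vector $V_1$ equals
$$g(U+rV)=\frac gq(qU+bV)+\frac gq(qr-b)V.$$
The root mean square size of $V$ is at most $2^{N+1}$. By (1),
$$H(V_1|qU+bV)\lesssim\beta+(N-\kappa)^+.$$
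Now use $R_1\lesssim H(V_1|W_2)$, Lemma 7 conditionally on $W_2$, and $R_2+J_2\lesssim N$. We obtain
$$S\lesssim N+(N-\kappa)^++\beta+10\bar d\log2q.\tag{15}$$

Let $\varepsilon=\frac43N-S+K(1+\beta)$, with $K$ large enough to absorb the constants in (14) and (15). Then $0\le\bar d\le3\varepsilon+o(1)$. Letting $\nu\to\infty$ in (15) gives
$$\min(\kappa,N)-\tfrac23N\le\varepsilon+30\varepsilon\log2q\le31\varepsilon\log2q.$$
Thus $\Gamma\le31\varepsilon$, as required.

### Achievability

Put
$$\gamma=34+12\Gamma,\qquad L=\lfloor2^{N/3-\beta-\gamma}\rfloor,\qquad\Pi=2^{N-\beta-\gamma}.$$
If $L<2^{2\beta}$, then $N\le K(1+\beta+\Gamma)$ and there is nothing to prove. Otherwise choose $b,q$ as in (11). Since $|r|\ge2^{-2\beta}$, we have $b\ne0$.

Let $\eta=|qr-b|=2^{-\kappa}$ and $L_0=\min(L,\lfloor\Pi\eta\rfloor)$. We use only aligned blocks, with the same sizes for both receivers. If $L_0\ge q$, use one *long* block of size $L_0$. Otherwise use no long block and reset $L_0=1$. Put $L_1=\lfloor L/L_0\rfloor$.

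Since $L/(\Pi\eta)\le2^{\kappa-2N/3}$, both alternatives give $L_1\le2q\,2^{(\kappa-2N/3)^+}$. (This bound is vacuous if $\eta=0$.) Also $L_1\le2^{N/3}$. Therefore
$$\log L_1\le(\Gamma+1)\log2q.$$
If $q=1$, discard the factor $L_1$, losing at most $\Gamma+1$ bits. Otherwise cut $L_1$ in base $q$ into *short* blocks.

There are $B\le8+4\Gamma$ blocks in total. Each message has symbol entropy at least $\log L-\Gamma-2$. At each receiver, all levels are at least $N-\beta$, and the product of the symbol sizes is at most $L^3\le\Pi$.

Without a long block, the distance argument of Section 5 applies unchanged. With a long block, put $A=\theta2^{N-\beta}$. Cover the nonzero difference vectors by the following classes, where $z$ refers to the long block. The entries follow from (S), by fixing all other symbol differences.

| Class | Applications of Lemma 6, at most | Separation, at least |
|---|---|---|
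| A given interfering block, of size $L'$, has nonzero difference | $4^B\Pi/L'$ | $A/L'$ |
| $z\ne0$ | $4^B\dfrac{\Pi}{L_0^2}\cdot\dfrac{4L_0}q$ | $\dfrac A{2qL_0}$ |
| $z=0$, and a given intended short block, of size $L'$, has nonzero difference | $2\cdot4^B\dfrac{\Pi}{L_0^2L'^2}\cdot\dfrac{3L_0}q$ | $\dfrac A{2qL'}$ |
| $z=0$, and only the intended long block has nonzero difference | $1$ | $A\eta/L_0\ge A/\Pi$ |

There are $B+1$ classes per receiver. Since $\Pi/A=2^{-\gamma}/\theta$, each obeys (13). The rest of Section 5 gives every message a rate of at least $\log L-\Gamma-6$. This proves Theorem 3. ∎

## 7. Consequences

**Proof of Corollary 4.** Here $r$ and $\beta$ are fixed, and $N=\frac12\log P+O(1)$.

We always have $\Gamma(r,N)\le\Lambda(r,N)/3$. Taking $N=\kappa$, or $N\to\infty$ when $\kappa=\infty$, shows that
$$\sup_N\Gamma(r,N)=\Lambda(r,\infty)/3.$$
This is finite exactly when some $u$ satisfies $|qr-b|\ge(2q)^{-u}$ for all nonzero reduced fractions. Equivalently, $r$ is irrational and not Liouville. Theorem 3 gives part 1.

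If $r$ is irrational, fractions with $q\le Q$ contribute nothing to $\Gamma$ for large $N$. All others contribute at most $N/(3\log2Q)$. Hence $\Gamma=o(N)$, which gives part 2.

If $r=b/q$, every other fraction has $\kappa\le\log q$. Thus $\Gamma=N/(3\log2q)$ for large $N$, which gives part 3. ∎

**The order of the gap in Theorem 1 is optimal.** Fix $\frac12\le|r|\le1$ and $N$ with $\Lambda(r,N)>2$. Choose a fraction attaining at least half the supremum defining $\Lambda$, and put $n=\min(\kappa,N)$. The channel
$$2^n\begin{pmatrix}1&r\\1&1\end{pmatrix}$$
has cross ratio $r$, strength at most $N$, $\beta\le1$, and $\Gamma(r,n)\ge\Lambda(r,N)/6$. Its polytope contains the point with all coordinates $(n-1)/3$. By Theorem 3, the sum of that point exceeds $C_\Sigma$ by at least $\Lambda(r,N)/186-K$.

**Comparison with outage results.** Let $0<s\le1$ and $u\ge2$. If $|r|\le s$ and $\Lambda(r,\infty)>u$, then $|qr-b|<(2q)^{-u}$ for some $q$ and some $0<|b|\le2qs$. Summing interval lengths shows that such $r$ occupy at most a fraction $7\cdot2^{-u}$ of $[-s,s]$. Theorem 1 therefore gives the $O(1+\log(1/\delta))$ tradeoff of [4] for the whole region, with a set of exceptional cross ratios that does not depend on the SNR.

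For comparable link strengths, more is true. If $\Gamma(r,N)>2$, then $|qr-b|<2^{-2N/3}(2q)^{-2}$ for some $0<|b|\le q$. These $r$ have measure at most $2^{1-2N/3}$. Thus, for $\beta\le1$, the sum capacity is within a universal constant of $\frac43N$ outside a set of cross ratios of measure at most $2\,\mathrm{SNR}^{-1/3}$, where $\mathrm{SNR}=2^{2N}$.
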